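\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\sat}{\mathsf{sat}}
\newcommand{\Search}{\mathtt{Search}}

\title{Enumerating models of DNF more simply:\\ one backtrack search and one Gray code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Capelli and Strozecki proved that the models of a $k$-DNF on $n$ variables can be enumerated with precomputation $O(n)$, delay $O(k^{3/2}4^k)$ and polynomial space. We give a short proof of this theorem, with the smaller delay $O(k4^k)$. Plain backtracking lists all models in total time $O(k2^{n+k})$, and it suffices to spread the models of a single term evenly over its execution. The same backtracking procedure gives short proofs of their sublinear bound on the average delay for arbitrary DNF and of their bound on the delay for monotone DNF.
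\end{abstract}

\section{Introduction}

An enumeration algorithm lists the solutions of a problem, each exactly once. Its efficiency can be measured by the \emph{average delay}, which is the total time per solution, or by the more demanding \emph{delay}, which is the longest wait between two outputs. For the models of a DNF formula, a delay linear in the size of the formula is easy to obtain. But a formula can be much longer than any of its models, so one would like a delay that does not grow with the number of terms.

Capelli and Strozecki~\cite{CS} achieved this for $k$-DNF. Their main theorem~\cite[Theorem~5]{CS} gives delay $O(k^{3/2}4^k)$ after a precomputation in time $O(n)$, where $n$ is the number of variables. Their algorithm selects a shortest term and partitions the assignments falsifying it into at most $k$ subcubes. While it outputs the models of the term, it builds a trie for the restriction of the formula to each subcube, and then it recurses. The proof must show that \emph{every} recursive call has enough models to cover the preparation of its children. This is done by an induction on the widths of the terms, a maximization over the number of remaining variables and Stirling's formula. We know of no other proof of the theorem.

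In this paper, we show that one term is enough for the whole enumeration. Any term of a $k$-DNF has at least $2^{n-k}$ models, so we can afford to search all of $\{0,1\}^n$. Ordinary backtracking does so in time $O(k2^{n+k})$, provided it deletes repeated terms. We run this search once, and interrupt it every $O(k4^k)$ steps to output a model of the first term. There is no choice of term, no special branching rule, no trie, and no timing condition to maintain through the recursion. The analysis consists of one sum.

The same search also yields the two other results announced in the abstract of~\cite{CS}, on the average delay and on monotone formulas. For the average delay, we process each term in constant time at each node of the search. This removes the distinction between slow and fast branchings, and the charging argument, of~\cite[Theorem~10]{CS}. Table~\ref{tab:results} compares the bounds. We do not revisit the logarithmic average delay obtained in~\cite{CS} for monotone formulas.

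\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|l|}
\hline
{\bf Class} & {\bf Measure} & {\bf In~\cite{CS}} & {\bf Here} & {\bf Space}\\ \hline
$k$-DNF & Delay & $O(k^{3/2}4^k)$ & $O(k4^k)$ (Theorem~\ref{thm:kdnf}) & Polynomial\\ \hline
DNF & Average delay & $O(nm^{1-\gamma})$ & $O(nm^{1-\gamma})$ (Theorem~\ref{thm:average}) & Polynomial\\ \hline
$k$-DNF & Average delay & $O(2^{3k/2})$ & $O(k2^k)$ (Theorem~\ref{thm:kaverage}) & Polynomial\\ \hline
Monotone DNF & Delay & $O(n^2)$ & $O(n)$ (Theorem~\ref{thm:monotone}) & Exponential\\ \hline
\end{tabular}
\caption{Bounds for a formula with $n$ variables and $m$ terms, where $\gamma=\log_3 2$.}
\label{tab:results}
\end{table}

The tools we use are known. Backtrack search is classical~\cite{RT}, and the idea of computing between the outputs of the models of a term comes from~\cite{CS}. Deep, Hu and Koutris~\cite[Lemma~3.1]{DHK} state a general principle for interleaving an algorithm of bounded delay with one of bounded total time; we prove the instance we need directly. Our bound on the total time is analogous to the fast evaluation of a polynomial of low degree on the whole Boolean cube, see~\cite{Bou} and the references there. Our contribution is the observation that such a global bound makes the recursive scheme of~\cite{CS} unnecessary.

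\paragraph*{Organization of the paper}
Section~\ref{sec:def} fixes the notations and Section~\ref{sec:flashlight} describes the backtrack search. The main theorem is proved in Section~\ref{sec:kdnf}. Sections~\ref{sec:average} and~\ref{sec:monotone}, which are not needed for it, treat the average delay and monotone formulas.

\section{Definitions and notations}\label{sec:def}

\paragraph*{Terms and DNF-formulas}
We write a \emph{term} on the variables $x_1,\dots,x_j$ as a word $u\in\{0,1,*\}^j$. The letter $u_i$ is $1$ if the term contains $x_i$, $0$ if it contains $\neg x_i$, and $*$ otherwise. The \emph{width} of $u$ is its number of letters other than $*$. A \emph{model} of $u$ is a word of $\{0,1\}^j$ obtained by replacing each $*$ by a bit. There are $\binom{j}{i}2^i$ terms of length $j$ and width $i$, and each has $2^{j-i}$ models.

A \emph{DNF} is a set $E$ of terms of the same length, and $\sat(E)$ is the set of words that are models of at least one of them. It is a \emph{$k$-DNF} if all widths are at most $k$, and it is \emph{monotone} if the letter $0$ does not occur. Setting the last variable to $b\in\{0,1\}$ gives the DNF
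\[
E[b]=\{u \mid ub\in E \text{ or } u{*}\in E\},
\]
and $\beta b\in\sat(E)$ if and only if $\beta\in\sat(E[b])$.

The input is a nonempty DNF $D$ with $m$ terms on $n\ge 1$ variables, each term being given as a list of literals. For a $k$-DNF, the algorithm knows $k$, as in~\cite{CS}, and we may assume that $1\le k\le n$.

\paragraph*{Enumeration complexity}
We use the conventions under which the algorithms of~\cite{CS} are analyzed. The machine is a RAM, operations on pointers and array indices have unit cost, and one instruction outputs the content of any block of consecutive registers. The \emph{precomputation} is the time before the first output. The \emph{delay} is the maximum time from an output to the next one, or to the end of the computation. The \emph{average delay} is the total time divided by $|\sat(D)|$. All hidden constants are absolute.

\paragraph*{Gray code}
The loopless Gray code algorithm~\cite[Section 7.2.1.1, Algorithm~L]{Knuth} visits each word of $\{0,1\}^r$ exactly once. It needs $O(r+1)$ space and initialization time, and then finds the single bit to flip at each step in worst-case time $O(1)$. Applied to the positions of the stars of a term of length $n$, it enumerates the models of this term with precomputation $O(n)$ and delay $O(1)$.

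\section{Flashlight method}\label{sec:flashlight}

Algorithm~\ref{alg:search} is the usual backtrack search, also called the flashlight method. It writes the current assignment in a global array $\alpha$. We say that a call $\Search(E,j)$ has \emph{level} $j$.

\begin{algorithm}[ht]
\KwData{A nonempty DNF $E\subseteq\{0,1,*\}^j$}
\eIf{$j=0$}{Report $\alpha$\;}{
\For{$b\in\{0,1\}$}{
$\alpha_j\leftarrow b$\;
Compute $E[b]$, deleting repeated words\;
\lIf{$E[b]\neq\emptyset$}{$\Search(E[b],j-1)$}
}}
\caption{The procedure $\Search(E,j)$.\label{alg:search}}
\end{algorithm}

By induction on $j$, the call $\Search(E,j)$ reports exactly the words $\beta\alpha_{j+1}\cdots\alpha_n$ with $\beta\in\sat(E)$, once each. Hence $\Search(D,n)$ reports each model of $D$ once. Distinct calls of level $j$ have distinct suffixes $\alpha_{j+1}\cdots\alpha_n$, so there are at most $2^{n-j}$ of them. In every call, $E$ consists of prefixes of terms of $D$. In particular $|E|\le m$, and $E$ is a $k$-DNF if $D$ is.

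We store $E$ as a list of words and delete repetitions by radix sort, which takes linear time on a three-letter alphabet. A call then costs $O((j+1)|E|)$, not counting its recursive calls. For the first call, this bound also covers the time $O(nm)$ needed to write the input as words. At most $n+1$ calls are active at once, so the space is $O(n^2m)$.

\section{Enumerating the models of a $k$-DNF}\label{sec:kdnf}

We now prove the theorem of Capelli and Strozecki, with a delay smaller by a factor $\sqrt{k}$.

\begin{theorem}\label{thm:kdnf}
There is an algorithm which enumerates the models of a $k$-DNF on $n$ variables with precomputation $O(n)$, delay $O(k4^k)$ and polynomial space.
\end{theorem}

We first bound the total time of the search.

\begin{lemma}\label{lem:total}
If $D$ is a $k$-DNF, then $\Search(D,n)$ runs in time $O(k2^{n+k})$.
\end{lemma}

\begin{proof}
There are at most $2^{n-j}$ calls of level $j$, each on at most $\sum_{i\le k}\binom{j}{i}2^i$ terms. Up to a constant factor, the time is therefore at most $2^n$ times
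\begin{equation}\label{eq:sum}
\sum_{j\ge0}\frac{j+1}{2^j}\sum_{i=0}^k\binom{j}{i}2^i
\;=\;\sum_{i=0}^k 4(i+1)2^i\;\le\;8(k+1)2^k .
\end{equation}
The equality follows from the binomial series $\sum_{j\ge0}(j+1)\binom{j}{i}z^j=(i+1)z^i/(1-z)^{i+2}$, whose value at $z=1/2$ is $4(i+1)$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:kdnf})]
Let $T$ be the first term of $D$. Let $P$ be the program which runs $\Search(D,n)$ and outputs each reported model unless it satisfies $T$. This test costs $O(k)$ and is made at most $2^n$ times. By Lemma~\ref{lem:total}, there is an absolute constant $A$ such that $P$ halts within $Ak2^{n+k}$ steps, including the reading of the input.

Let $d=Ak4^k$. We enumerate the models of $T$ by Gray code, in a separate array. After outputting each of them, we run $P$ for $d$ more steps, or until it halts.\footnote{No arithmetic on large integers is needed. Round $d$ up to a power of two and count the steps with a binary counter of $O(k)$ cells. It is set up in time $O(k)$, and $d$ increments cost $O(d)$.} There are at least $2^{n-k}$ such rounds and $2^{n-k}d=Ak2^{n+k}$, so $P$ has halted by the end of the last round. Thus every model of $D$ is output exactly once: by the Gray code if it satisfies $T$, and by $P$ otherwise.

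Each round begins with an output and takes time $O(d)$, so the delay is $O(k4^k)$. Before the first output we only read $T$ and initialize the Gray code, in time $O(n)$. The space is $O(n^2m)$.
\end{proof}

\section{Average delay of the flashlight method}\label{sec:average}

The calls of a given level report disjoint sets of models, which together form $\sat(D)$. Hence, for each $j$,
\begin{equation}\label{eq:partition}
\sum_{\text{calls }\Search(E,j)}|\sat(E)|=|\sat(D)|.
\end{equation}
To bound the average delay, it is thus enough to compare the cost of a call with $|\sat(E)|$. Let $\gamma=\log_3 2$. The next theorem is~\cite[Theorem~10]{CS}.

\begin{theorem}\label{thm:average}
There is an algorithm which enumerates the models of a DNF with $n$ variables and $m$ terms with average delay $O(nm^{1-\gamma})$ and polynomial space.
\end{theorem}

We first avoid copying words during the search.

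\begin{lemma}\label{lem:prefix}
After $O(nm)$ steps of preparation, the search can be run in space $O(nm)$ so that a call $\Search(E,j)$ costs $O(|E|)$, not counting its recursive calls.
\end{lemma}

\begin{proof}
Build the ternary trie of the words of $D$, in time $O(nm)$. It has one node for each prefix, and the node stores the last letter of the prefix and a pointer to its parent. Represent $E$ by a list of nodes. Then $E[b]$ consists of the parents of those nodes of $E$ whose letter is $b$ or $*$. To avoid repetitions, mark each parent when it is first added to the list, and erase the marks as soon as the list is complete. This takes time $O(|E|)$. The active calls hold $O(nm)$ pointers in total.
\end{proof}

The following inequality is~\cite[Lemma~8]{CS}. We prove it by counting the subcubes contained in a set, using the standard induction on the two halves of the cube. The exact extremal result for this count is due to Bollob\'as and Radcliffe~\cite{BR}; we do not need it.

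\begin{lemma}\label{lem:count}
Every DNF $E$ satisfies $|E|^\gamma\le|\sat(E)|$.
\end{lemma}

\begin{proof}
Let $p=1/\gamma=\log_2 3$. For $S\subseteq\{0,1\}^j$, let $c(S)$ be the number of terms of length $j$ whose models all lie in $S$. Since $|E|\le c(\sat(E))$, it suffices to prove $c(S)\le|S|^p$, which we do by induction on $j$. For $j=0$ we have $c(S)=|S|\le1$. For $j\ge1$, let $S_b=\{\beta\mid\beta b\in S\}$, and let $q\ge r$ be the sizes of $S_0$ and $S_1$ in some order. Grouping the terms by their last letter gives
\[
c(S)=c(S_0)+c(S_1)+c(S_0\cap S_1)\le q^p+2r^p\le(q+r)^p=|S|^p .
\]
The last inequality holds because $t\mapsto(t+r)^p-t^p$ is nondecreasing and equals $2r^p$ at $t=r$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:average})]
Use the implementation of Lemma~\ref{lem:prefix}. In each call $|E|\le m$, so Lemma~\ref{lem:count} gives $|E|\le m^{1-\gamma}|\sat(E)|$. By~\eqref{eq:partition}, each of the $n+1$ levels costs $O(m^{1-\gamma}|\sat(D)|)$. The preparation costs $O(nm)$, and $m\le m^{1-\gamma}|\sat(D)|$ by the same lemma.
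\end{proof}

\paragraph*{The case of $k$-DNF}
For terms of small width, double counting improves the average delay $O(2^{3k/2})$ of~\cite[Theorem~11]{CS}. Here we use the implementation of Section~\ref{sec:flashlight}.

\begin{theorem}\label{thm:kaverage}
On a $k$-DNF, Algorithm~\ref{alg:search} has average delay $O(k2^k)$.
\end{theorem}

\begin{proof}
Consider a call $\Search(E,j)$. A term of width $i$ has $2^{j-i}$ models, and a word of $\{0,1\}^j$ is a model of exactly $\binom{j}{i}$ terms of width $i$. Hence $E$ has at most $|\sat(E)|\binom{j}{i}2^{i-j}$ terms of width $i$. The call costs $O((j+1)|E|)$. Summing over all calls with~\eqref{eq:partition}, the total time is at most a constant times $|\sat(D)|$ times the left-hand side of~\eqref{eq:sum}.
\end{proof}

\section{Enumerating the models of a monotone DNF}\label{sec:monotone}

For monotone formulas, \cite[Theorem~12]{CS} gives precomputation $O(nm^2)$ and delay $O(n^2)$, by a separate algorithm which stores all models. We recover this result from the same search, with the folklore technique of keeping solutions in a queue. Capelli and Strozecki later studied this technique and its variants in polynomial space, and applied them to DNF and monotone DNF~\cite{CS2}.

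\begin{theorem}\label{thm:monotone}
There is an algorithm which enumerates the models of a monotone DNF $D$ with precomputation $O(nm)$, delay $O(n)$ and space $O(n|\sat(D)|)$.
\end{theorem}

\begin{proof}
If $E$ is monotone, replacing every $*$ by $0$ is an injection from $E$ to $\sat(E)$. Hence $|E|\le|\sat(E)|$ in every call. Run the search as in Lemma~\ref{lem:prefix}, and copy each reported model into a queue in time $O(n)$.

Consider a moment when exactly $i$ models have been inserted so far. At each level, the completed calls have reported disjoint sets of these models, so they cost $O(i)$ in total. There is at most one other call started at this level, and it costs $O(m)$. Including the preparation and the copies, the number of steps so far is thus at most $Bn(m+i)$, for an absolute constant $B$. Consequently, for every $i\ge1$, after $Bn(m+i)$ steps the search has either halted or inserted at least $i$ models.

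We run the search for $Bnm$ steps. Then, in each round, we run it for $Bn$ more steps, or until it halts, and we remove a model from the queue and output it. By the previous paragraph, the queue is found empty only if the search has halted and all models have been output; we then stop. The precomputation is $O(nm)$ and the delay is $O(n)$. The space is $O(nm+n|\sat(D)|)$, and $m\le|\sat(D)|$.
\end{proof}

\end{document}
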